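\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
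\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Aomoto interpolation formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the interpolation formula of Martínez and Ortega-Moreno for the Aomoto space of an arbitrary real central hyperplane arrangement. The original proof depends on a dimension theorem of Orlik and Terao, which here becomes a consequence. The idea is to pass from the Aomoto space to a space described by the location of its poles, whose dimension can be bounded by taking one residue at a time. We then deduce directly that the extremizers of the strong polarization inequality are the finite reflection systems, and we recover the Gaussian product inequality for completely monotone functions.
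\end{abstract}

\section{Introduction}\label{sec:intro}

Let $v_1,\dots,v_n\in\R^d$ be nonzero vectors, put $\ell_j(x)=\ip{v_j}{x}$, and let $\cA$ be the set of hyperplanes $v_j^\perp$. Call $S\subseteq\{1,\dots,n\}$ \emph{independent} if the vectors $(v_j)_{j\in S}$ are linearly independent, and write $\ell_S=\prod_{j\in S}\ell_j$, with $\ell_\emptyset=1$. The \emph{Aomoto space} $AO(\cA)$ is the real span of the functions $1/\ell_S$ with $S$ independent. These functions are defined on
$$
\Omega=\{x\in\R^d:P(x)\neq0\},\qquad P=\ell_1\cdots\ell_n,
$$
whose connected components are the \emph{chambers} of $\cA$. We denote the number of chambers by $N(\cA)$. The following was conjectured by Aomoto and proved in \cite{OT}.

\begin{theorem}[Orlik and Terao]\label{thm:OT}
$\dim AO(\cA)=N(\cA)$.
\end{theorem}

Martínez and Ortega-Moreno \cite{MOM2} used this theorem to obtain a Lagrange interpolation formula in $AO(\cA)$. To state it, fix $t_1,\dots,t_n>0$ and set, for $x,u\in\Omega$,
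$$
T(x)=x-\sum_{j=1}^n\frac{t_jv_j}{\ell_j(x)},
\qquad
M(x,u)=I+\sum_{j=1}^n\frac{t_j\,v_j\otimes v_j}{\ell_j(x)\,\ell_j(u)},
$$
where $(v\otimes v)z=\ip{v}{z}v$. Note that $M(u,u)$ is positive definite.

\begin{definition}
The set of \emph{nodes} over $y\in\R^d$ is $\sE_y=\{u\in\Omega:T(u)=y\}$. For $u\in\Omega$, let
$$
\mu(u)=\frac1{\det M(u,u)}>0,
\qquad
L_u(x)=\mu(u)\det M(x,u).
$$
\end{definition}

\begin{introtheorem}[Interpolation formula]\label{thm:A}
For every $y\in\R^d$, each chamber contains exactly one point of $\sE_y$, the functions $L_u$ with $u\in\sE_y$ form a basis of $AO(\cA)$, and
$$
f(x)=\sum_{u\in\sE_y}f(u)\,L_u(x)\qquad\text{for all }f\in AO(\cA).
$$
\end{introtheorem}

The main theorem of \cite{MOM2} is the case $t_j=1/n$, $y=0$, in which the nodes are the local extrema of $P$ on the unit sphere that lie in $\Omega$. Allowing general $t_j$ and $y$, and parallel vectors, costs nothing in the proof.

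The $L_u$ are easily seen to be linearly independent, and the difficulty is to show that they span. If the $v_j$ are linearly independent, then $AO(\cA)$ has $2^n$ generators and there are $2^n$ chambers, so the difficulty disappears. This case underlies the work of Ouimet and Greaves \cite{OG} and the elementary solution of the polarization problem by Ambrus \cite{Ambrus}. Ambrus reaches dependent vectors by a compactness argument, which gives the polarization inequality but not the interpolation formula. For dependent vectors, the only proof of the formula that we know is the one through Theorem~\ref{thm:OT}. The standard proofs of that theorem, even of the upper bound alone, work with the linear relations among the $1/\ell_S$. They reduce to the sets $S$ with no broken circuit, and then match the number of these sets with the number of chambers (see \cite{OT,Berget,Zaslavsky}).

Our proof never examines these relations. It is natural to induct on the number of hyperplanes by taking the residue along one of them. The obstacle is that poles may cancel, as in
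$$
\frac1{x_1x_2}-\frac1{x_1(x_1+x_2)}=\frac1{x_2(x_1+x_2)},
$$
and one would have to prove that a function whose pole has cancelled can be rewritten without the corresponding linear form. We avoid this by admitting fractions built from \emph{arbitrary} independent linear forms, and requiring only that their sum have its poles in $\cA$. For this a priori larger space there is nothing to rewrite, and the induction takes a few lines (Lemma~\ref{lem:bound}).

That lemma is the new step. Deletion and restriction are of course classical: the chamber recursion goes back at least to Zaslavsky \cite{Zaslavsky}, and related residue maps and exact sequences appear in \cite[Chapter~3]{OTbook}, \cite{BV} and \cite{Berget}. The remaining step, Lemma~\ref{lem:lagrange}, is taken from earlier work and proved again here. The variational construction of the nodes is in \cite{LLR,MOM1}. The Lagrange property is in \cite{MOM2} and, for independent vectors, in \cite{OG}; it is analogous to Varchenko's orthogonality of special vectors \cite{Varchenko}.

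The principal application of Theorem~\ref{thm:A} in \cite{MOM2} is to the equality cases of the strong polarization inequality of \cite{MOM1}. A finite set $\Phi\subset\Sp^{d-1}$ is a \emph{finite reflection system} if it is preserved by the reflection in $v^\perp$ for each $v\in\Phi$.

\begin{introtheorem}[Equality cases, \cite{MOM1,MOM2}]\label{thm:B}
Let $v_1,\dots,v_n\in\Sp^{d-1}$ and $Q=\sum_{j}\ell_j^{-2}$. Then $\min_{\Sp^{d-1}}Q\le n^2$, and the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\min_{\Sp^{d-1}}Q=n^2$;
\item $P$ is harmonic;
\item no two $v_j$ are parallel, and $\Phi=\{\pm v_1,\dots,\pm v_n\}$ is a finite reflection system.
\end{enumerate}
\end{introtheorem}

The first clause of (c) is needed, as $v_1=v_2$ shows. We interpolate $\Delta P/P$ as in \cite{MOM2}. Since Theorem~\ref{thm:A} permits parallel vectors, no separate lemma is required to exclude them. The theorem of Agranovsky quoted in \cite{MOM2} is replaced by the classical reflection argument for harmonic polynomials, given in full.

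\subsection{The Gaussian product inequality}

A smooth function $f:(0,\infty)\to[0,\infty)$ is \emph{completely monotone} if $(-1)^kf^{(k)}\ge0$ for all $k\ge0$. The other application in \cite{MOM2} extends the inequality of Ouimet and Greaves to such functions. We include its short deduction from Theorem~\ref{thm:A}, for which the method is that of \cite{OG}.

\begin{introtheorem}[\cite{OG,MOM2}]\label{thm:C}
Let $v_1,\dots,v_n\in\Sp^{d-1}$, let $f_1,\dots,f_n$ be nonzero completely monotone functions, and let $\mathbf Z$ and $Z$ be standard Gaussians in $\R^d$ and $\R$. Then, in $(0,\infty]$,
$$
\E\prod_{j=1}^nf_j\bigl(\ell_j(\mathbf Z)^{-2}\bigr)\ge\prod_{j=1}^n\E f_j(Z^{-2}).
$$
\end{introtheorem}

\paragraph{Organization of the paper:} Section~\ref{sec:basis} contains the whole proof of Theorem~\ref{thm:A}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:equality}. In Section~\ref{sec:moving} we let $y$ vary and prove Theorem~\ref{thm:C}. That section ends with an optional second proof of Theorem~\ref{thm:A}, which uses Fourier analysis and involves no count of dimensions or chambers.

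\section{Residues and the chamber basis}\label{sec:basis}

For a finite-dimensional real vector space $V$, let $\cR(V)$ be the span of all the rational functions
$$
\frac1{\lambda_1\cdots\lambda_k},\qquad k\ge0,\quad\lambda_1,\dots,\lambda_k\text{ linearly independent linear forms on }V.
$$
When $f\in\cR(V)$ is written in lowest terms, its denominator is a product of pairwise non-proportional linear forms. We call their kernels the \emph{poles} of $f$. For a finite set $\cB$ of linear hyperplanes of $V$, consider the subspace
$$
\cR(V,\cB)=\{f\in\cR(V):\text{every pole of $f$ belongs to }\cB\}.
$$
Clearly $AO(\cA)\subseteq\cR(\R^d,\cA)$.

\begin{lemma}\label{lem:bound}
$\dim\cR(V,\cB)\le N(\cB)$.
\end{lemma}

\begin{proof}
We induct on $|\cB|$, for all $V$ at once. If $\cB=\emptyset$, each $f\in\cR(V,\cB)$ is a polynomial such that $f(sx)$ stays bounded as $s\to\infty$ for generic $x$. So $f$ is constant, and both sides equal $1$.

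Otherwise choose $H=\ker\ell\in\cB$, and put $\cB'=\cB\setminus\{H\}$ and $\cB''=\{H'\cap H:H'\in\cB'\}$. The chambers of $\cB'$ that meet $H$ are cut in two by it, and their intersections with $H$ are exactly the chambers of $\cB''$ in $H$. Hence $N(\cB)=N(\cB')+N(\cB'')$.

The linear map
$$
\res f=(\ell f)|_H
$$
sends $\cR(V)$ into $\cR(H)$. Indeed, it kills $1/(\lambda_1\cdots\lambda_k)$ unless some $\lambda_i$ is proportional to $\ell$, and in that case the other $k-1$ forms remain independent on $H$.

Now write $f\in\cR(V,\cB)$ as $g/(\ell p)$, where $g$ is a polynomial and $p$ is the product of linear forms defining the members of $\cB'$. Then $\res f=g|_H/p|_H$, so $\res f\in\cR(H,\cB'')$. If $\res f=0$, then $\ell$ divides $g$, so $f\in\cR(V,\cB')$. By rank--nullity and induction,
\[
\dim\cR(V,\cB)\le\dim\cR(V,\cB')+\dim\cR(H,\cB'')\le N(\cB')+N(\cB'')=N(\cB).\qedhere
\]
\end{proof}

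\begin{lemma}[Lagrange property]\label{lem:lagrange}
The set $\sE_y$ meets every chamber. For $u,w\in\sE_y$ we have $L_u\in AO(\cA)$ and $L_u(w)=\delta_{u,w}$.
\end{lemma}

\begin{proof}
The function $\frac12\norm{x-y}^2-\sum_jt_j\log|\ell_j(x)|$ tends to $+\infty$ at the boundary of a chamber and at infinity. It therefore has a minimum in each chamber, where its gradient $T(x)-y$ vanishes.

By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\det M(x,u)=\sum_{S}\frac{\gamma_S}{\ell_S(x)\,\ell_S(u)},
\qquad
\gamma_S=\det\bigl(\ip{v_i}{v_j}\bigr)_{i,j\in S}\prod_{j\in S}t_j,
\end{equation}
with $\gamma_\emptyset=1$. Here $\gamma_S>0$ if $S$ is independent and $\gamma_S=0$ otherwise, so $L_u\in AO(\cA)$. Finally, since $\frac1{\ell_j(u)}-\frac1{\ell_j(w)}=\frac{\ell_j(w-u)}{\ell_j(w)\ell_j(u)}$,
\begin{equation}\label{eq:difference}
T(w)-T(u)=M(w,u)(w-u)\qquad(u,w\in\Omega).
\end{equation}
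For distinct $u,w\in\sE_y$ this shows that $M(w,u)$ is singular, so $L_u(w)=0$. The equality $L_u(u)=1$ holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The Lagrange property makes the functions $L_u$, $u\in\sE_y$, linearly independent. The two lemmas thus give
$$
N(\cA)\le|\sE_y|\le\dim AO(\cA)\le\dim\cR(\R^d,\cA)\le N(\cA),
$$
and equality holds throughout. So each chamber contains exactly one node, and the $L_u$ form a basis of $AO(\cA)$. Evaluating $f=\sum_uc_uL_u$ at a node $w$ gives $c_w=f(w)$.
\end{proof}

The same chain of equalities proves Theorem~\ref{thm:OT}.

For $f\in AO(\cA)$, let $f(\infty)=\lim_{s\to\infty}f(sx)$ be its constant term, which does not depend on $x\in\Omega$. By \eqref{eq:CB} we have $L_u(\infty)=\mu(u)$, so Theorem~\ref{thm:A} yields the following identity. The case $f=1$ is due to Aomoto and Forrester \cite{AF}.

\begin{corollary}[Chamber identities]\label{cor:mean}
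For all $f\in AO(\cA)$ and $y\in\R^d$,
$$
\sum_{u\in\sE_y}\mu(u)f(u)=f(\infty).
$$
In particular, the weights $\mu(u)$, $u\in\sE_y$, sum to $1$.
\end{corollary}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:equality}

Take $t_j=1/n$ and $y=0$, and write $W=\sum_jv_j/\ell_j$. Since $\ip{W(x)}{x}=n$ on $\Omega$ and $W(u)=nu$ at a node, the nodes are unit vectors. The product rule gives
\begin{equation}\label{eq:laplacian}
\norm{W}^2-Q=\sum_{i\ne j}\frac{\ip{v_i}{v_j}}{\ell_i\ell_j}=\frac{\Delta P}{P}.
\end{equation}
Split the sum as $D+h$, where $D$ collects the parallel pairs and $h$ the others. Each term of $D$ has the form $\ell_i^{-2}$ and is positive, while $h\in AO(\cA)$ and $h(\infty)=0$. At each node $Q+D+h=n^2$, so by Corollary~\ref{cor:mean}
\begin{equation}\label{eq:average}
\sum_{u\in\sE_0}\mu(u)\bigl(Q(u)-n^2+D(u)\bigr)=0 .
\end{equation}
In particular $Q(u)\le n^2$ at some node.

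\emph{\textup{(a)} implies \textup{(b)}.} Under (a), identity \eqref{eq:average} forces $Q(u)=n^2$ and $D(u)=0$ at every node. So there are no parallel pairs, and $h$ vanishes on $\sE_0$. Theorem~\ref{thm:A} gives $h=0$, that is, $\Delta P=0$.

\emph{\textup{(b)} implies \textup{(a)}.} For a unit vector $x\in\Omega$, identity \eqref{eq:laplacian} gives $Q(x)=\norm{W(x)}^2\ge\ip{W(x)}{x}^2=n^2$.

\emph{\textup{(b)} implies \textup{(c)}.} A nonzero harmonic polynomial is not divisible by any $\ell_j^2$. To see this, take orthonormal coordinates with $x_1=\ell_j$. If the lowest term in $x_1$ were $x_1^kg(x_2,\dots,x_d)$ with $k\ge2$, the Laplacian would have the nonzero lowest term $k(k-1)x_1^{k-2}g$. It follows that no two $v_j$ are parallel.

Let $\sigma_j$ be the reflection in $v_j^\perp$. The harmonic polynomial $P+P\circ\sigma_j$ is even in $x_1=\ell_j$ and vanishes on $v_j^\perp$. It is therefore divisible by $\ell_j^2$, and hence zero. Thus $\prod_k\ip{\sigma_jv_k}{x}=-P(x)$, and unique factorization gives $\sigma_jv_k\in\Phi$ for all $k$.

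\emph{\textup{(c)} implies \textup{(b)}.} The reflection $\sigma_j$ permutes the forms $\ell_k$, $k\ne j$, up to sign, so it multiplies their product by $\pm1$. The sign is $+1$, because $\sigma_j$ fixes $v_j^\perp$ pointwise and the product is not identically zero there. Hence $P$, and with it $\Delta P$, changes sign under every $\sigma_j$. So $\Delta P$ is divisible by every $\ell_j$, and therefore by $P$. Having smaller degree, it vanishes.\qed

\section{Moving the nodes}\label{sec:moving}

We return to arbitrary $t_j>0$. If $u$ and $w$ lie in the same chamber, then $M(w,u)$ is positive definite. By \eqref{eq:difference} and Lemma~\ref{lem:lagrange}, $T$ maps each chamber bijectively onto $\R^d$. As $DT(u)=M(u,u)$, it is a diffeomorphism there, with Jacobian $1/\mu$. For $f,g\in AO(\cA)$ put
$$
F_{f,g}(y)=\sum_{u\in\sE_y}\mu(u)f(u)g(u).
$$
By \eqref{eq:CB}, $\mu/\ell_S^2\le1/\gamma_S$ for every independent $S$. So $\mu fg$ is bounded on $\Omega$, and $F_{f,g}$ is bounded and continuous. Changing variables in each chamber, we get for $\phi\in L^1(\R^d)$
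\begin{equation}\label{eq:cov}
\int_\Omega\phi(T(x))\,f(x)g(x)\dd x=\int_{\R^d}\phi(y)\,F_{f,g}(y)\dd y,
\end{equation}
and both integrals converge absolutely.

\subsection{Proof of Theorem~\ref{thm:C}}

Suppose first that no two $v_j$ are parallel. By \eqref{eq:cov} and Corollary~\ref{cor:mean}, the measure $\mathrm d\nu=(2\pi)^{-d/2}e^{-\norm{T(x)}^2/2}\dd x$ satisfies $\int f\dd\nu=f(\infty)$ for all $f\in AO(\cA)$. Expanding the square,
$$
\norm{T(x)}^2=\norm{x}^2-2\sum_jt_j+\sum_j\frac{t_j^2}{\ell_j(x)^2}+q(x),
\qquad
q=\sum_{i\ne j}\frac{t_it_j\ip{v_i}{v_j}}{\ell_i\ell_j}\in AO(\cA).
$$
Since $e^{q/2}\ge1+q/2$ and $q(\infty)=0$,
$$
\E\exp\Bigl(-\frac12\sum_j\frac{t_j^2}{\ell_j(\mathbf Z)^2}\Bigr)
=e^{-\sum_jt_j}\int e^{q/2}\dd\nu\ge e^{-\sum_jt_j}.
$$
For $n=1$ we have $q=0$ and equality holds, so $e^{-t_j}=\E\exp(-t_j^2/(2Z^2))$. This proves the theorem for $f_j(s)=e^{-t_j^2s/2}$. Bounded convergence extends it to $t_j\ge0$ and, after perturbing the vectors inside $\R^{d+1}$, to parallel vectors. By Bernstein's theorem \cite[Chapter~IV]{Widder}, every completely monotone $f_j$ equals $\int_{[0,\infty)}e^{-t^2s/2}\dd\rho_j(t)$ for a positive measure $\rho_j$. Integrating the inequality against $\rho_1\otimes\dots\otimes\rho_n$ and using Tonelli's theorem finishes the proof.\qed

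\subsection{Interpolation without counting}

Theorem~\ref{thm:A} also follows from the next proposition, whose proof does not use Lemma~\ref{lem:bound}. The case $f=g=1$ is again contained in \cite{AF}, where it is obtained from multidimensional residues. We use instead the familiar Paley--Wiener contour argument, on one line at a time.

\begin{proposition}\label{prop:constant}
For all $f,g\in AO(\cA)$, the function $F_{f,g}$ is constant.
\end{proposition}

Indeed, fix $x\in\Omega$ and take $g=\det M(x,\cdot)$. The point $x$ is itself a node over $T(x)$, so the proposition and Lemma~\ref{lem:lagrange} give
$$
\sum_{u\in\sE_y}f(u)L_u(x)=F_{f,g}(y)=F_{f,g}(T(x))=f(x).
$$
Thus the linearly independent functions $L_u$ span $AO(\cA)$.

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
A function whose distributional Fourier transform is supported at the origin is a polynomial, and a bounded polynomial is constant. So fix $a\ne0$, let $J=\{j:\ell_j(a)\ne0\}$, and consider the open neighbourhood of $a$ given by
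$$
U=\{\xi\in\R^d:\ip{\xi}{a}>0\text{ and }\ell_j(\xi)\ell_j(a)>0\text{ for all }j\in J\}.
$$
It suffices to show that \eqref{eq:cov} vanishes for $\phi(w)=\int e^{i\ip{\xi}{w}}\psi(\xi)\dd\xi$ with $\psi\in C_c^\infty(U)$. We extend the inner product bilinearly to $\mathbb C^d$, so that $\phi$ is entire. By Fubini's theorem, it is enough to show that for each $x\in\Omega$ the function
$$
\Theta(\zeta)=\phi\bigl(T(x+\zeta a)\bigr)\,(fg)(x+\zeta a)
$$
has integral zero over $\R$. It is holomorphic away from the real points $\zeta_j=-\ell_j(x)/\ell_j(a)$, $j\in J$. At any other point with $\im\zeta\ge0$, and for $\xi\in U$,
$$
\im\ip{\xi}{T(x+\zeta a)}
=\Bigl(\ip{\xi}{a}+\sum_{j\in J}\frac{t_j\ell_j(\xi)\ell_j(a)}{|\ell_j(x+\zeta a)|^2}\Bigr)\im\zeta\ge0 .
$$
Integrating by parts $m$ times in the direction $a$ therefore gives $|\phi(T(x+\zeta a))|\le C_m|\tau(\zeta)|^{-m}$ at these points, where
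$$
\tau(\zeta)=\ip{a}{T(x+\zeta a)}=\ip{a}{x}+\norm{a}^2\zeta-\sum_{j\in J}\frac{t_j}{\zeta-\zeta_j}.
$$
As the $t_j$ are positive, $\tau$ has a pole at every $\zeta_j$, and it has one at infinity. The rational function $(fg)(x+\zeta a)$ has no other poles. Taking $m$ large, we see that $\Theta$ extends continuously to the closed upper half-plane and is $O(|\zeta|^{-2})$ there at infinity. Its integral vanishes by Cauchy's theorem.
\end{proof}

\end{document}
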